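\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathrm D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\HH}{\mathfrak H}

\begin{document}
\title[The exact optimal error of artificial boundary conditions]{The exact optimal error of artificial boundary conditions in correlated random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A localized charge is placed in an infinite random conductor that is known only in a large box. For Gaussian-type media with correlations decaying like $|x|^{-\beta}$, we determine the least mean-square error with which the electric field can be computed, including its leading constant. We also construct a Dirichlet boundary condition that attains it. The results hold in every dimension $d\ge2$, for every $\beta>0$ and at any ellipticity contrast. They sharpen a theorem of Clozeau and Wang and answer their question on strong correlations: under a necessary and sufficient non-degeneracy condition, the information carried by correlations changes the constant but not the rate. For $\beta\le d$ we also find the exact minimax constant when the ensemble is not known.
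\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Random conducting media}
Let $d\ge2$ and let $a$ be a field of symmetric matrices with $0<\lambda\le a\le1$. A neutral charge $\nabla\cdot h$ produces the square-integrable field $\nabla u$ given by
\begin{equation}\label{eq:u}
-\nabla\cdot a\nabla u=\nabla\cdot h\quad\text{in }\R^d,\qquad h=h_0(\cdot/\ell).
\end{equation}
Here $\ell\ge1$, and $h_0$ is a fixed vector field supported in the unit ball with $|h_0|\le1$. We set $\nu:=\int h_0$. The medium is drawn from a stationary ensemble and is observed only in $Q_{2L}$, where $Q_r:=(-r,r)^d$ and $L\ge\ell$. We write $\mathcal F_L:=\sigma(a|_{Q_{2L}})$.

\subsection{Optimal artificial boundary conditions}
An artificial boundary condition is an $\mathcal F_L$-measurable datum $u_{\rm bc}$ for the problem
\begin{equation}\label{eq:uL}
-\nabla\cdot a\nabla u^{(L)}=\nabla\cdot h\ \text{ in }Q_L,\qquad u^{(L)}=u_{\rm bc}\ \text{ on }\partial Q_L .
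\end{equation}
The choice $u_{\rm bc}=0$ typically leaves an error of order $(\ell/L)^d$ in the field. For ensembles with a finite range of dependence, Lu and Otto \cite{LO} gained a factor $L^{-1+\varepsilon}$ by means of correctors and effective dipoles. They also showed, for a class of Poisson media, that no method gains more than a multiple of $L^{-d/2}$. Lu, Otto and Wang \cite{LOW} reached $L^{-d/2+\varepsilon}$ for $d=3$, and remarked that the same holds for $d=4$, using the multipole expansion of \cite{BGO}.

Clozeau and Wang \cite{CW} considered media $a=A(g)$, where $g$ is a Gaussian field with covariance $O(|x|^{-\beta})$. Their main theorem gives, for $d\in\{2,3\}$ and with high probability, the error
\[
(\ell/L)^d\,L^{-\frac{\beta\wedge d}{2}(1-\varepsilon)} .
\]
They prove a lower bound for a lattice model, linearized at small contrast, when $\beta$ is large. They leave open what happens at high contrast and for $\beta\lesssim d$, where the observed medium carries information about the unobserved one.

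We answer these questions with an asymptotic equality. Set
\begin{equation}\label{eq:theta}
\theta(L):=\begin{cases}L^{-\beta/2}&\beta<d,\\ L^{-d/2}\log^{1/2}L&\beta=d,\\ L^{-d/2}&\beta>d,\end{cases}
\qquad\qquad \varrho:=\Big(\frac\ell L\Big)^d\theta(L).
\end{equation}
The risk of an $\mathcal F_L$-measurable guess $V$ for $\nabla u$ is
\[
\mathcal R(V):=\E\fint_{B_R}(V-\nabla u)\cdot a(V-\nabla u).
\]
We compute it in the regime
\begin{equation}\label{eq:regime}
\ell,R\to\infty,\qquad \ell/L,\ R/L\to0 .
\end{equation}
Here is a special case of our results.

\begin{corollary}\label{cor}
Let Assumptions \ref{A1} and \ref{A2} below hold, with $A$ scalar, monotone and non-constant, and let $\nu\neq0$. There are an explicit constant $\mathcal V_0\in(0,\infty)$ and an artificial boundary condition such that, in the regime \eqref{eq:regime},
\[
\mathcal R(\nabla u^{(L)})\ \sim\ \inf_V\mathcal R(V)\ \sim\ \mathcal V_0\,\varrho^2 .
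\]
\end{corollary}

Our boundary condition does not use higher-order correctors or multipoles. We coarse-grain the medium on a mesh slightly finer than $L$, and we extend the coarse coefficient beyond the box by linear prediction.

Several ingredients come from earlier work. The coarse-graining is the localized orthogonal decomposition of M\aa lqvist and Peterseim \cite{MP}. The coarse coefficient is a lattice version of the quasi-local tensor of Gallistl and Peterseim \cite{GP}, whose variance was estimated in \cite{FGP} for short-range correlations. Working with the small fluctuations of coarse-grained coefficients is also central to \cite{AKM}. The tensors $K$ and $\mathcal Q$ below, and criteria for their non-degeneracy, are due to Duerinckx, Fischer and Gloria \cite{DFG}, following \cite{DGO}. The prediction step is kriging \cite{St} for a fractional Gaussian field \cite{LSSW}.

\subsection{Assumptions and formulation of the main results}

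\begin{assumption}[Gaussian-type coefficient]\label{A1}
We have $a=A(g)$. The map $A\in C^2(\R)$ takes values in symmetric matrices with $\lambda\le A\le1$, and $A',A''$ are bounded. The field $g$ is the convolution of a white noise with some $m\in H^2(\R^d)$, and its covariance satisfies $|c(x)|\le C_0(1+|x|)^{-\beta}$ for some $\beta>0$.
\end{assumption}

This covers the Gaussian class of \cite{CW}, and it is all we need for the upper bound. The exact asymptotics require a hypothesis on the spectral density $\hat c$.

\begin{assumption}[Regular spectrum]\label{A2}
The function $\hat c$ is continuous and positive on $\R^d\setminus\{0\}$, and $\hat c(\xi)\ge|\xi|^{-C_0}/C_0$ for $|\xi|\ge1$. As $\xi\to0$, we have $\hat c(\xi)\sim\omega(\xi)$ if $\beta\ne d$, and $\hat c(\xi)\sim\omega\log\frac1{|\xi|}$ if $\beta=d$. For $\beta<d$, $\omega$ is continuous and positive off the origin and homogeneous of degree $\beta-d$. For $\beta\ge d$, it is a positive constant.
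\end{assumption}

An example for $\beta<d$ is $\hat c=|\xi|^{\beta-d}(1+|\xi|^2)^{-n}$ with $n$ large. Some lower bound at high frequencies is unavoidable. Indeed, for $\hat c=|\xi|^{\beta-d}e^{-|\xi|^2}$ the field $g$ is analytic, so if $A$ is injective the observation determines the whole medium.

Let $M$ be the stationary matrix field with columns $e_i+\nabla\phi_i$, where $\phi_i$ are the usual correctors. Put
\[
\bar a:=\E[aM]=\E[M^TaM],\qquad \Psi:=M^TA'(g)M,\qquad K:=\E\Psi .
\]
Let $\Gamma$ be minus the Hessian of the fundamental solution of $-\nabla\cdot\bar a\nabla$, and let $\mathcal L$ be the Ornstein--Uhlenbeck operator of $g$. For matrix fields $f\in L^1\cap L^\infty(\R^d)$ define
\[
\Sigma(f):=(2\pi)^{-d}\int|K:\hat f|^2\,\omega\quad(\beta\le d),\qquad
\Sigma(f):=\int\mathcal Q[f(x)]\,dx\quad(\beta>d),
\]
where $\mathcal Q[F]:=\int c(x)\,\E\big[(F:\Psi(x))(1+\mathcal L)^{-1}(F:\Psi(0))\big]dx$. The two optimal constants are
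\begin{equation}\label{eq:V}
\begin{gathered}
\mathcal V_0:=\sum_{i=1}^d\inf_{\varphi}\Sigma(\gamma_i-\varphi),\qquad
\mathcal V_1:=\sum_{i=1}^d\ \inf_{\varphi:\ \int\varphi=\int\gamma_i}\Sigma(\gamma_i-\varphi),\\
\text{where }\ \gamma_i:=\mathbf 1_{Q_2^c}\;\Gamma\bar a^{1/2}e_i\otimes\Gamma\nu\ \text{ and }\ \varphi\in C_c^\infty(Q_2)^{d\times d}.
\end{gathered}
\end{equation}

The algorithm that produces $u_{\rm bc}$ is described in Appendix \ref{app:alg}. It depends on a \emph{kernel}, that is, a bounded continuous function $\kappa$ on $\R^d\times\overline{Q_2}$, and it has two modes.
\begin{itemize}
\item In the \emph{blind} mode it is told nothing about the ensemble except $\lambda$. The kernel must then satisfy $\int_{Q_2}\kappa(x,y)\,dy=1$; the simplest choice is $\kappa\equiv4^{-d}$.
\item In the \emph{calibrated} mode it is also given the expectation of the coarse coefficient, and $\kappa$ is arbitrary.
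\end{itemize}
We set
\[
T_\kappa f:=\mathbf 1_{Q_2^c}f-\mathbf 1_{Q_2}\int_{Q_2^c}\kappa(x,\cdot)f(x)\,dx .
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. The symbol $\C$ denotes a random variable with $\|\C\|_p\le Cp^C$ for all $p\ge1$, so that it has a stretched exponential moment. It may depend on points and scales, but $C$ depends only on the constants in the assumptions and on $\sup|\kappa|$.

\begin{theorem}[Asymptotically optimal boundary conditions]\label{thm:main}
Let $d\ge2$ and $\beta>0$, and let Assumption \ref{A1} hold.
\begin{enumerate}
\item[(i)] For every kernel, in either mode, and for all $L\ge C$, $1\le\ell\le L$ and $x\in Q_L$,
\[
|\nabla(u^{(L)}-u)(x)|\le\C\,(\ell/L)^d\,\theta(L).
\]
\end{enumerate}
If Assumption \ref{A2} also holds, there are kernels $\kappa^0_j$ with the following properties. They depend only on $\omega$ and can be taken to be zero if $\beta\ge d$.
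\begin{enumerate}
\item[(ii)] The calibrated algorithm with kernel $\kappa_j^0$ satisfies
\[
\lim_{j\to\infty}\limsup_{L\to\infty}\ \sup_{1\le\ell\le L,\ x\in Q_L}\varrho^{-1}\big\|\nabla u^{(L)}(x)-\E[\nabla u(x)\,|\,\mathcal F_L]\big\|_2=0 .
\]
\item[(iii)] In the regime \eqref{eq:regime}, for every kernel and in either mode,
\[
\varrho^{-2}\,\mathcal R(\nabla u^{(L)})\to\sum_i\Sigma(T_\kappa\gamma_i),\qquad\text{while}\qquad
\varrho^{-2}\inf_V\mathcal R(V)\to\mathcal V_0=\lim_{j\to\infty}\sum_i\Sigma(T_{\kappa^0_j}\gamma_i).
\]
\end{enumerate}
\end{theorem}

Part (i) extends the main estimate of \cite{CW} to all dimensions, removes the $\varepsilon$, and is pointwise. Parts (ii) and (iii) are our main contribution. They show that the algorithm computes the conditional expectation of the field to leading order, and they identify the conditional variance. The next result decides when $\varrho$ is the optimal rate.

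\begin{proposition}[Non-degeneracy]\label{prop:nondeg}
Let Assumptions \ref{A1} and \ref{A2} hold and let $\nu\ne0$.
\begin{enumerate}
\item[(i)] For $\beta\le d$, we have $\mathcal V_0>0$ if and only if $K\ne0$.
\item[(ii)] For $\beta>d$, we have $\mathcal V_0>0$ if and only if $\Psi\not\equiv0$.
\end{enumerate}
If $A'(s)$ is definite for some $s$, then $\Psi\not\equiv0$. If in addition $A$ is monotone, then $K\ne0$.
\end{proposition}

Corollary \ref{cor} follows by letting $j$ grow slowly with $L$. The condition $K\neq0$ can fail. If $A$ is even, the symmetry $g\mapsto-g$ gives $K=0$. For $\beta\le d$ even the blind algorithm then has risk $o(\varrho^2)$.

The algorithms of \cite{LO,LOW,CW} do not know the ensemble, so one may ask for the best constant under that restriction. For $\beta\le d$ it is $\mathcal V_1$. Let $\mathcal R_t$ denote the risk for the medium $A(g+t)$, $t\in\R$.

\begin{theorem}[Unknown ensemble]\label{thm:minimax}
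Let Assumptions \ref{A1} and \ref{A2} hold with $\beta\le d$. Let $t_L\to0$ with $t_L/\theta(L)\to\infty$. In the regime \eqref{eq:regime},
\[
\varrho^{-2}\inf_V\sup_{|t|\le t_L}\mathcal R_t(V)\to\mathcal V_1,
\]
where the infimum runs over all measurable functions of the medium in $Q_{2L}$. Moreover, there are kernels $\kappa^1_j$ for which the blind algorithm satisfies
\[
\lim_{j\to\infty}\lim_{L\to\infty}\varrho^{-2}\sup_{|t|\le t_L}\mathcal R_t(\nabla u^{(L)})=\mathcal V_1 .
\]
They depend only on $\omega$ up to a constant factor, hence only on $d$ and $\beta$ if $\omega$ is radial.
\end{theorem}

\subsection{What is left open}
When $\mathcal V_0=0$, we show that the optimal error is $o(\varrho)$ but do not determine its order. When $\beta>d$ and $\mathcal V_0>0$, the blind algorithm is optimal up to a constant factor, but we do not identify the best constant for an unknown ensemble. We have not tested the algorithm numerically.

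\section{Structure of the proof}

\subsection{Strategy of the proof}
Throughout, $L$ is large, $\theta:=\theta(L)$, and
\[
k:=\lceil\log^2L\rceil,\qquad N:=k^2,\qquad H:=L/N .
\]
We rewrite \eqref{eq:u} exactly as an equation on a lattice of mesh $H$. Its coefficient is stationary and exponentially localized, and it fluctuates by $O(\theta(H))$. Since $N^C\theta(H)^2\ll\theta(L)$ for every $C$, first-order perturbation theory around the mean coefficient captures the leading error, whatever the contrast. That error is a linear statistic of the coarse coefficient, and we compute its conditional expectation by Gaussian calculus.

For Theorem \ref{thm:minimax} we allow $a=A(g+t)$ with $t=t(L)\to0$ in all statements of this section. The objects $M,\bar a,\Psi,K,\Gamma,\Sigma$ always refer to $t=0$. Limits are taken as $L\to\infty$ along an arbitrary sequence. By the H\"older and Minkowski inequalities, products and deterministic averages of variables $\C$ are again of this type. We write $\mathcal G_L:=\sigma(g|_{Q_{2L}})\supset\mathcal F_L$.

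\subsection{Coarse-graining}\label{sec:cg}
Set $b:=a(H\cdot)$, $h_H:=h(H\cdot)$ and $u_H:=H^{-1}u(H\cdot)$. Fix a non-negative $\psi\in C_c^\infty(-\frac34,\frac34)$ with $\sum_{n\in\Z}\psi(\cdot-n)=1$, and put $\psi_1:=-\psi'\mathbf 1_{(0,1)}$. Fix also a probability density $\rho\in C_c^\infty(Q_{1/4})$. For functions $U$ and vector fields $W$ on $\Z^d$, and for functions $v$ and vector fields $f$ on $\R^d$, define
\begin{align*}
IU(x)&:=\sum_zU(z)\prod_j\psi(x_j-z_j),&(JW)_i(x)&:=\sum_zW_i(z)\psi_1(x_i-z_i)\prod_{j\ne i}\psi(x_j-z_j),\\
\Pi v(z)&:=\int\rho(\cdot-z)\,v,&(Sf)_i(z)&:=\int_0^1\!\int\rho(\cdot-z-se_i)f_i\ ds .
\end{align*}
Let $\D_iU(z):=U(z+e_i)-U(z)$. We have $\psi=1$ on $[-\frac14,\frac14]$, $\psi'=\psi_1(\cdot+1)-\psi_1$ and $\int\psi=\int\psi_1=1$. Therefore
\begin{equation}\label{eq:commute}
\Pi I=1,\qquad SJ=1,\qquad\nabla I=J\D,\qquad\D\Pi=S\nabla,
\end{equation}
and $S$ and $J^*$ preserve constant fields.

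Let $\mathcal W:=\{w\in H^1(\R^d):\Pi w=0\}$. For $f\in L^2$ put $Pf:=\nabla w$, where $w\in\mathcal W$ solves $\int\nabla v\cdot(b\nabla w-f)=0$ for all $v\in\mathcal W$. The corrected interpolation and the \emph{coarse coefficient} are
\[
E:=(1-Pb)J,\qquad\ba:=J^*bE .
\]
Their matrix kernels are denoted by $E(x,z)$ and $\ba(z,z')$. By stationarity, $\bar\ba(n):=\E\ba(z,z+n)$ defines a convolution operator $\bar\ba$. We put $\delta:=\ba-\bar\ba$.

A superscript $\circ$ marks the same objects when $\mathcal W$ is replaced by the subspace $\mathcal W^\circ$ of functions vanishing outside $Q_{2N}$, and $b$ is replaced by $\Id$ outside $Q_{2N}$. These objects are $\mathcal F_L$-measurable. We set
\[
\Lambda:=\{z\in\Z^d:|z|_\infty\le2N-k\},\qquad\Lambda':=\Z^d\cap Q_{3N/2}.
\]

Let $\mathcal D$ be the closed subspace of $\ell^2(\Z^d)^d$ formed by the gradients $\D U$. For a bounded coercive operator $\bb$, define $\Gamma_\bb F\in\mathcal D$ by $\langle W,\bb\Gamma_\bb F\rangle=\langle W,F\rangle$ for all $W\in\mathcal D$. We write $\bar\Gamma:=\Gamma_{\bar\ba}$.

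\begin{lemma}[Coarse-graining]\label{lem:cg}
Put $\lambda_0:=\lambda\|S\|^{-2}$. There is $\tau>0$ such that the following holds.
\begin{enumerate}
\item[(a)] We have $\ba,\ba^\circ\ge\lambda_0$ and $|\ba(z,z+n)|+|\ba^\circ(z,z+n)|\lesssim e^{-4\tau|n|}$. For $z\in\Lambda$, we have $|(\ba-\ba^\circ)(z,z+n)|\lesssim e^{-\tau(k+|n|)}$.
\item[(b)] With $\bh:=E^*h_H$, we have $\nabla u_H=-E\Gamma_\ba\bh-Ph_H$.
\item[(c)] We have $|E(x,z)|\le\C e^{-4\tau|x-z|}$. For $x\in Q_N$ and all $f\in L^2$, with $\C$ independent of $f$,
\[
|(P-P^\circ)f(x)|\le\C e^{-\tau N}\|f\|_{L^2},\qquad\|(P-P^\circ)f\|_{L^2(Q_N)}\lesssim e^{-\tau N}\|f\|_{L^2}.
\]
\item[(d)] For all $p<\infty$, $\sup_x\|\sum_zE(x,z)-M(Hx)\|_p\to0$. Moreover, $\sum_n\bar\ba(n)\to\bar a$.
\end{enumerate}
\end{lemma}

\begin{lemma}[The mean coarse operator]\label{lem:green}
The convolution kernel of $\bar\Gamma$ satisfies $|\bar\Gamma(z)|\lesssim(1+|z|)^{-d}$. If $z/N\to x\ne0$, then $N^d\bar\Gamma(z)\to\Gamma(x)$.
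\end{lemma}

\subsection{Fluctuations of the coarse coefficient}
For scalar $f\in L^1\cap L^\infty$ we write $X_f:=L^{-d}\int f(x/L)g(x)\,dx$.

\begin{proposition}[Linear statistics]\label{prop:fluct}
Let $r\in\{1,N\}$ and let $w(y,n)$ be deterministic matrices with
\[
|w(y,n)|\lesssim e^{\tau|n|}r^{-d}(1+|y|/r)^{-2d}.
\]
Set $X:=\sum_{y,n\in\Z^d}w(y,n):\delta(y,y+n)$.
\begin{enumerate}
\item[(a)] We have $|X|\le\C\theta(rH)$.
\item[(b)] Let Assumption \ref{A2} hold and let $r=N$. Suppose that $N^dw(y,n)\to f(x)$ whenever $n$ is fixed and $y/N\to x\notin\partial Q_2$. Then $\theta^{-2}\E X^2\to\Sigma(f)$. Moreover, for all $p<\infty$:
\begin{itemize}
\item if $\beta\le d$, then $\|X-X_{K:f}\|_p=o(\theta)$;
\item if $\beta>d$ and $f=0$ on $Q_2$, then $\|\E[X|\mathcal G_L]\|_p=o(\theta)$.
\end{itemize}
\end{enumerate}
\end{proposition}

\subsection{Expansion of the error}
The algorithm keeps the rows of $\ba^\circ$ indexed by $\Lambda$ and replaces all other rows by a prediction.

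\begin{proposition}[First-order expansion]\label{prop:exp}
There are random matrices $Z(z,z')$ such that, for $x\in Q_N$,
\begin{equation}\label{eq:exp}
\Big|\nabla(u^{(L)}-u)(Hx)+N^{-d}\sum_{z,z'\in\Lambda'}E(x,z)Z(z,z')\bh(z')\Big|\le\C\varrho/N .
\end{equation}
For fixed $v,v'\in\R^d$ and uniformly in $z,z'\in\Lambda'$, the variable $v\cdot Z(z,z')v'$ has the form of Proposition \ref{prop:fluct} with $r=N$. If $z/N\to x_0$ and $z'/N\to x_0'$, its weights converge in the sense of part (b) of that proposition to
\begin{equation}\label{eq:limitweight}
f=T_\kappa\big[\Gamma(x_0-\cdot)v\otimes\Gamma(\cdot-x_0')v'\big].
\end{equation}
\end{proposition}

\subsection{Gaussian prediction}\label{sec:krig}
In this subsection $\beta\le d$ and Assumption \ref{A2} holds. Define
\[
\|f\|_\omega^2:=(2\pi)^{-d}\int|\hat f|^2\omega,\qquad\|\eta\|_*^2:=(2\pi)^{-d}\int|\hat\eta|^2\omega^{-1}.
\]
Let $\mathcal H\supset L^1\cap L^2$ be the real Hilbert space with norm $\|\cdot\|_\omega$. Let $\mathcal H_0$ be the closure of $C_c^\infty(Q_2)$ in $\mathcal H$, and $\mathcal H_1$ the closure of the mean-zero functions in $C_c^\infty(Q_2)$. Denote the orthogonal projections by $\pi^0$ and $\pi^1$. Let $\mathcal K$ be the set of real $\eta$ with $\int|\hat\eta|^2(1+|\xi|)^n\omega^{-1}<\infty$ for all $n$. Its elements are bounded and continuous.

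\begin{lemma}[Prediction from a box]\label{lem:krig}
Let $f\in L^1\cap L^\infty$.
\begin{enumerate}
\item[(a)] We have $\theta^{-2}\E X_f^2\to\|f\|_\omega^2$. For $\eta\in\mathcal K$ there is a centred Gaussian variable $G_\eta$, linear in $g$, with $\E[G_\eta g(x)]=\theta\,\eta(x/L)$ and $\E G_\eta^2\to\|\eta\|_*^2$.
\item[(b)] For $\iota\in\{0,1\}$, we have $\|f-\pi^\iota f\|_\omega^2=\sup_\eta\big(2\int f\eta-\|\eta\|_*^2\big)$. The supremum runs over those $\eta\in\mathcal K$ that vanish on $Q_2$ if $\iota=0$, and that are constant on $Q_2$ if $\iota=1$.
\item[(c)] We have $\limsup\theta^{-1}\|\E[X_f|\mathcal G_L]\|_2\le\|\pi^0f\|_\omega$.
\end{enumerate}
\end{lemma}

We can now define the kernels. For $\iota\in\{0,1\}$ choose an orthonormal basis $(\varphi_i)_{i\ge1}$ of $\mathcal H_\iota$ in $C_c^\infty(Q_2)$, made of mean-zero functions if $\iota=1$. Put $\varphi_0:=0$ if $\iota=0$. If $\iota=1$, fix $\varphi_0\in C^\infty_c(Q_2)$ with $\int\varphi_0=1$. Let $\varphi_i^\omega$ be the bounded continuous function with Fourier transform $\omega\hat\varphi_i$. Set
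\[
\kappa_j^\iota(x,y):=\varphi_0(y)+\sum_{i=1}^j\big(\varphi_i^\omega(x)-\langle\varphi_0,\varphi_i\rangle_\omega\big)\varphi_i(y).
\]
Then $\int\kappa^1_j(x,y)\,dy=1$. If $\pi_j^\iota$ is the projection onto the span of $\varphi_1,\dots,\varphi_j$, then
\begin{equation}\label{eq:kernel}
T_{\kappa^\iota_j}f=(1-\pi^\iota_j)\Big(f-\varphi_0\int f\Big)\qquad\text{if }f=0\text{ on }Q_2 .
\end{equation}
Applying this to $f=K:\gamma_i$ and comparing with \eqref{eq:V} gives
\begin{equation}\label{eq:Vlimit}
\lim_{j\to\infty}\sum_i\Sigma(T_{\kappa_j^\iota}\gamma_i)=\mathcal V_\iota .
\end{equation}
For $\beta=d$ we have $\pi^0f=0$ in \eqref{eq:kernel}, so $\kappa_j^0$ may be replaced by zero. For $\beta>d$ we set $\kappa^0_j:=0$. Then \eqref{eq:Vlimit} still holds for $\iota=0$, because $\Sigma$ is local and non-negative.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}: Asymptotically optimal boundary conditions}
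Write $e:=\nabla(u^{(L)}-u)$. This field is continuous in $Q_L$, because $u^{(L)}-u$ is $a$-harmonic there.

\medskip
{\sc Step 1. Proof of (i).} Propositions \ref{prop:fluct}(a) and \ref{prop:exp} give $|Z(z,z')|\le\C\theta$. We have $\bh(z')=\int E(y,z')^Th_H(y)\,dy$ and $\int|h_H|\lesssim(\ell/H)^d$. By Lemma \ref{lem:cg}(c), the second term in \eqref{eq:exp} is therefore at most $\C N^{-d}\theta(\ell/H)^d=\C\varrho$.

\medskip
{\sc Step 2. Proof of (ii).} Since $\nabla u^{(L)}-\E[\nabla u|\mathcal F_L]=\E[e|\mathcal F_L]$, it suffices to bound $\|\E[e|\mathcal G_L]\|_2$. We have $E-E^\circ=-(P-P^\circ)bJ$. By Lemma \ref{lem:cg}(c), we may thus replace $E$ by $E^\circ$ in \eqref{eq:exp}, including in $\bh$, at the cost of an error $\C N^{2d}e^{-\tau N}\varrho$. As $E^\circ$ is $\mathcal G_L$-measurable, H\"older's inequality gives
\[
\varrho^{-1}\|\E[e(x)|\mathcal G_L]\|_2\le C\theta^{-1}\max_{z,z'\in\Lambda'}\|\E[Z(z,z')|\mathcal G_L]\|_4+o(1).
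\]
This is uniform in $\ell$ and $x$, and here $C$ does not depend on $\kappa$.

Pass to a subsequence along which the maximizing points satisfy $z/N\to x_0$ and $z'/N\to x'_0$. If $\beta>d$, then $\kappa=0$, so \eqref{eq:limitweight} vanishes on $Q_2$. The right-hand side then tends to zero by Proposition \ref{prop:fluct}(b).

If $\beta\le d$, each entry of $Z(z,z')$ equals $X_f+o(\theta)$ in $L^4(\mathbb P)$, where by \eqref{eq:kernel}
\[
f=(1-\pi_j^0)f_0,\qquad f_0:=\mathbf 1_{Q_2^c}\,\Gamma(x_0-\cdot)v\cdot K\Gamma(\cdot-x_0')v'
\]
for coordinate vectors $v,v'$. The variable $\E[X_f|\mathcal G_L]$ is Gaussian. So by Lemma \ref{lem:krig}(c),
\[
\limsup\theta^{-1}\|\E[X_f|\mathcal G_L]\|_4\le2\|(\pi^0-\pi^0_j)f_0\|_\omega .
\]
As $x_0,x_0'$ range over $\overline{Q_{3/2}}$, the functions $f_0$ form a compact subset of $\mathcal H$. The last bound therefore tends to zero as $j\to\infty$, uniformly in $x_0,x_0'$.

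\medskip
{\sc Step 3. Proof of (iii).} We claim that, in the regime \eqref{eq:regime} and for all $p<\infty$,
\begin{equation}\label{eq:lead}
\sup_{x\in B_R}\big\|\varrho^{-1}e(x)+\theta^{-1}M(x)Z(0,0)\nu\big\|_p\to0 .
\end{equation}
By the decay of $E$, only the points with $|z|,|z'|\le k+(R+\ell)/H=o(N)$ matter in \eqref{eq:exp}. For such points the weights of $Z(z,z')-Z(0,0)$ converge to zero. Proposition \ref{prop:fluct} and interpolation give $\|Z(z,z')-Z(0,0)\|_p=o(\theta)$, uniformly in these points. We may then sum over $z$ and $z'$ separately. By Lemma \ref{lem:cg}(d) and the ergodic theorem, in every $L^p(\mathbb P)$,
\[
\sum_zE(x/H,z)=M(x)+o(1),\qquad(\ell/H)^{-d}\sum_{z'}\bh(z')=\ell^{-d}\int M^Th+o(1)=\nu+o(1).
\]
This proves \eqref{eq:lead}.

Since $\fint_{B_R}M^TaM\to\bar a$ in every $L^p(\mathbb P)$, we obtain
\begin{equation}\label{eq:risk}
\varrho^{-2}\mathcal R(\nabla u^{(L)})=\theta^{-2}\sum_i\E\big(\bar a^{1/2}e_i\cdot Z(0,0)\nu\big)^2+o(1)\to\sum_i\Sigma(T_\kappa\gamma_i),
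\end{equation}
by Proposition \ref{prop:fluct}(b) and \eqref{eq:limitweight}. The weight $a$ in $\mathcal R$ is $\mathcal F_L$-measurable. Hence
\[
\inf_V\mathcal R(V)=\mathcal R(\nabla u^{(L)})-\E\fint_{B_R}\E[e|\mathcal F_L]\cdot a\,\E[e|\mathcal F_L].
\]
Take $\kappa=\kappa_j^0$ and let $L\to\infty$ and then $j\to\infty$. We conclude by (ii), \eqref{eq:risk} and \eqref{eq:Vlimit}.\qed

\subsection{Proof of Proposition \ref{prop:nondeg}: Non-degeneracy}
We first show that if a matrix $F$ satisfies $\Gamma(x)F\Gamma(x)\nu=0$ for all $x\notin Q_2$, then $F=0$. Up to a non-zero scalar factor,
\[
\Gamma(x)=\bar a^{-1/2}(\Id-d\,y\otimes y)\bar a^{-1/2},\qquad y:=\bar a^{-1/2}x/|\bar a^{-1/2}x|.
\]
This matrix is invertible. For $\nu'\ne0$, the vectors $\nu'-d(y\cdot\nu')y$ with $|y|=1$ span $\R^d$: the choice $y\perp\nu'$ gives $\nu'$, and the other choices then give every $y$ with $y\cdot\nu'\ne0$. So $F$ vanishes on a spanning set.

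Let $\beta\le d$. By Lemma \ref{lem:krig}(b), tested with $\eta\in C_c^\infty(\R^d\setminus\overline{Q_2})$, we have $\mathcal V_0=0$ exactly when all the functions $K:\gamma_i$ vanish. This says that $\Gamma K\Gamma\nu=0$ outside $Q_2$, that is, $K=0$.

Let $\beta>d$. Then $\mathcal Q[F]$ is the integral of $\hat c>0$ against the spectral measure of the stationary field $(1+\mathcal L)^{-1/2}(F:\Psi)$. So $\mathcal Q[F]=0$ exactly when $F:\Psi=0$ almost surely. By continuity, $\mathcal V_0=\sum_i\Sigma(\gamma_i)$ vanishes exactly when, almost surely, $\Gamma(x)\Psi(0)\Gamma(x)\nu=0$ for all $x\notin Q_2$. This means $\Psi\equiv0$.

Now suppose that $A'(s)$ is definite and $\Psi\equiv0$. With positive probability $A'(g)$ is definite near the origin, and then $M$ vanishes near the origin. The coefficient $a$ is locally Lipschitz, so unique continuation \cite{GL} gives $M\equiv0$. This contradicts $\fint_{B_r}M\to\Id$. Finally, if $A$ is monotone then $\Psi$ has a sign, so $\Psi\not\equiv0$ implies $K\ne0$.\qed

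\subsection{Proof of Theorem \ref{thm:minimax}: Unknown ensemble}
The statements \eqref{eq:lead} and \eqref{eq:risk} hold along every sequence $t\to0$, hence uniformly in $|t|\le t_L$. Together with \eqref{eq:Vlimit}, this gives the claim on $\kappa^1_j$ and the upper bound. For the lower bound we argue as for the van Trees inequality \cite{GiL}.

\medskip
{\sc Step 1. A reference solution.} Let $u^{(L)}$ be the blind output for $\kappa(x,y)=\varphi_0(y)$, where $\int\varphi_0=1$. Put $f_i:=K:T_\kappa\gamma_i$ and $Y_i:=\theta^{-1}X_{f_i}$. Then $\mathcal V_1=\sum_i\|f_i-\pi^1f_i\|_\omega^2$. By \eqref{eq:lead} and Proposition \ref{prop:fluct}(b),
\begin{equation}\label{eq:ref}
\varrho^{-1}\nabla(u^{(L)}-u)=-M\bar a^{-1/2}Y+o(1)
\end{equation}
in every $L^p(\mathbb P)$, uniformly on $B_R$ and in $|t|\le t_L$. The field $M^\circ(x):=\sum_{z\in\Lambda'}E^\circ(x/H,z)$ is a function of the observation. By Lemma \ref{lem:cg}(c) and (d), it equals $M+o(1)$ in the same sense.

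\medskip
{\sc Step 2. Scores.} Fix $s_0>0$. Let $t=\theta s$, where $s$ is independent of $g$ and has a density $\mu$ proportional to $\exp(-1/(1-s^2/s_0^2))$ on $(-s_0,s_0)$. Then $|t|\le t_L$ for large $L$. The variable $(\mu'/\mu)(s)$ has all moments, and its second moment is $C/s_0^2$.

Let $\eta_i\in\mathcal K$ be equal to a constant $\sigma_i$ on $Q_2$, and set
\[
\Xi_i:=G_{\eta_i}+\sigma_i(\mu'/\mu)(s).
\]
Let $\Phi$ be a smooth compactly supported function of finitely many values $g(x_l)+\theta s$ with $x_l\in Q_{2L}$. Gaussian integration by parts gives $\E[\Phi G_{\eta_i}]=\theta\sigma_i\sum_l\E\partial_l\Phi$. Integration by parts in $s$ gives $\E[\Phi\,\mu'/\mu]=-\theta\sum_l\E\partial_l\Phi$. Hence $\Xi_i$ has conditional mean zero given the observation. In addition,
\[
\E[Y_i\Xi_i]=\int f_i\eta_i,\qquad\E\Xi_i^2\to\|\eta_i\|_*^2+C\sigma_i^2/s_0^2 .
\]

\medskip
{\sc Step 3. Conclusion.} Let $V$ be any guess with finite maximal risk. We use the inequality $\alpha\cdot a\alpha\ge2\alpha\cdot a\alpha'-\alpha'\cdot a\alpha'$ with
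\[
\alpha:=\varrho^{-1}(V-\nabla u^{(L)})+\varrho^{-1}\nabla(u^{(L)}-u),\qquad\alpha':=-M^\circ\bar a^{-1/2}\Xi .
\]
The fields $V-\nabla u^{(L)}$, $a$ and $M^\circ$ are observed in $B_R$. By Step 2, the first part of $\alpha$ does not contribute to $\E[\alpha\cdot a\alpha']$. By \eqref{eq:ref} and $\fint_{B_R}M^TaM\to\bar a$,
\[
\varrho^{-2}\sup_{|t|\le t_L}\mathcal R_t(V)\ge2\E[Y\cdot\Xi]-\E|\Xi|^2-o(1)=\sum_i\Big(2\int f_i\eta_i-\|\eta_i\|_*^2-\frac{C\sigma_i^2}{s_0^2}\Big)-o(1),
\]
where $o(1)$ does not depend on $V$. Let $L\to\infty$, then $s_0\to\infty$, and optimize over $\eta_i$ by Lemma \ref{lem:krig}(b).\qed

\subsection{Proof of Lemma \ref{lem:cg}: Coarse-graining}
{\sc Step 1. Algebra.} If $\Pi w=0$, Poincar\'e's inequality gives $\|w\|_{L^2}\lesssim\|\nabla w\|_{L^2}$ on every cell $z+Q_{1/2}$. So $P$ is well defined, symmetric and bounded, and $PbP=P$. Hence $PbE=0$ and $\ba=E^*bE$. By \eqref{eq:commute} we have $SP=0$ and $SE=1$, so that
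\[
\langle W,\ba W\rangle\ge\lambda\|EW\|_{L^2}^2\ge\lambda_0\|W\|_{\ell^2}^2 .
\]
The same argument applies to $\ba^\circ$.

Write $u_H=IU+w$ with $U:=\Pi u_H$ and $w\in\mathcal W$. Testing the equation with $\mathcal W$ gives $\nabla u_H=E\D U-Ph_H$. For $W\in\mathcal D$ the field $EW$ is a square-integrable gradient. Testing with it gives $\langle W,\ba\D U+\bh\rangle=0$. This proves (b).

\medskip
{\sc Step 2. Exponential decay.} Suppose that $w\in H^1_{\rm loc}$, that $\Pi w=0$, and that $\int\nabla v\cdot b\nabla w=0$ for all $v\in\mathcal W$ supported in $x+Q_r$, where $r\ge3$. We claim that
\begin{equation}\label{eq:decay}
\|\nabla w\|_{L^2(x+Q_3)}\lesssim e^{-r/C}\|\nabla w\|_{L^2(x+Q_r)} .
\end{equation}
Let $z$ be a lattice point nearest to $x$, and put $O_j:=z+Q_{j+1/2}$ and $\chi:=I\mathbf 1_{\{|\cdot-z|_\infty\le j+1\}}$. Then $\chi\ge0$, $\chi=1$ on $O_j$, and $\chi=0$ outside $O_{j+2}$. Moreover $\chi$ is constant on the support of each $\rho(\cdot-y)$, so $\chi w\in\mathcal W$. Testing with $\chi w$ and using Poincar\'e's inequality on cells gives
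\[
\int_{O_j}|\nabla w|^2\le C\int_{O_{j+2}\setminus O_j}|\nabla w|^2 .
\]
Filling the hole and iterating yields \eqref{eq:decay}. The same proof works for $w,v\in\mathcal W^\circ$.

Apply \eqref{eq:decay} to the columns of $E(\cdot,z)$, away from $z$. This gives $\|E(\cdot,z)\|_{L^2(x+Q_3)}\lesssim e^{-|x-z|/C}$, and likewise for $E^\circ$. The decay of $\ba$ and $\ba^\circ$ follows.

Next, $(P-P^\circ)f=\nabla w$, where $w$ satisfies the hypothesis of \eqref{eq:decay} in every cube inside $Q_{2N}$. This gives the $L^2$ bound in (c). For $z\in\Lambda$ the rows of $\ba-\ba^\circ$ are those of $-J^*b(P-P^\circ)bJ$, so their entries are $O(e^{-k/C})$. Taking the geometric mean with the decay in $n$ completes the proof of (a).

\medskip
{\sc Step 3. Pointwise bounds.} Suppose that $f$ is smooth and that $\int\nabla v\cdot b(f+\nabla w)=0$ for all $v\in\mathcal W$ supported in $x+Q_3$. For $v\in C_c^\infty(B_1(x))$ we may test with $v-I\Pi v$. This shows that, in $B_1(x)$,
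\[
-\nabla\cdot b(f+\nabla w)=\sum_{|z-x|_\infty\le5/4}\alpha_z\rho(\cdot-z),\qquad|\alpha_z|\lesssim\|f+\nabla w\|_{L^2(x+Q_3)} .
\]
Integrating in the first coordinate, we write the right-hand side as $\nabla\cdot f'$ with $\|f'\|_{C^1(B_1(x))}\lesssim\max|\alpha_z|$. The estimate \eqref{eq:lip}, applied in the original variables with $s=H$, gives
\[
|(f+\nabla w)(x)|\le\C\big(\|f+\nabla w\|_{L^2(x+Q_3)}+\|f\|_{C^1(B_1(x))}\big).
\]
Together with Step 2, this proves the pointwise bounds in (c).

\medskip
{\sc Step 4. Proof of (d).} Let $M^t$ be the corrector matrix of $A(g+t)$. The energy estimate gives $\|M^t(0)-M(0)\|_2\lesssim|t|$. By \eqref{eq:lip} and interpolation, $M^t(0)\to M(0)$ in every $L^p(\mathbb P)$.

Each column of $M^t(H\cdot)$ is the gradient of a $b$-harmonic function $v$ whose energy on balls grows at most polynomially. By the decay of $E$, the field $ES\nabla v=E\D\Pi v$ is well defined. The difference $\nabla v-ES\nabla v$ is a gradient $\nabla w$, where $w$ satisfies the hypothesis of \eqref{eq:decay} for all $r$. It therefore vanishes. Thus $M^t(H\cdot)=ESM^t(H\cdot)$, and
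\[
\sum_zE(x,z)-M^t(Hx)=-\sum_zE(x,z)\,\big[S(M^t(H\cdot)-\Id)\big](z).
\]
The bracket is an average on scale $H$. By the ergodic theorem and $M^t\to M$, it tends to zero in every $L^p(\mathbb P)$, uniformly in $z$. With (c), this proves the first claim. It follows that $\E[b(x)\sum_zE(x,z)]\to\bar a$ uniformly in $x$. Applying $J^*$ gives the second claim.\qed

\subsection{Proof of Lemma \ref{lem:green}: The mean coarse operator}
By Lemma \ref{lem:cg}(a), the symbol $\mathfrak a(\xi)$ of $\bar\ba$ is Hermitian and at least $\lambda_0$, and all its derivatives are bounded uniformly in $L$. The symbol of $\bar\Gamma$ is
\[
\mathfrak g(\xi)=\frac{\mathfrak d\,\mathfrak d^*}{\mathfrak d^*\mathfrak a\,\mathfrak d},\qquad\mathfrak d_j:=e^{i\xi_j}-1 .
\]
Hence $|\partial^\alpha\mathfrak g|\lesssim_\alpha|\xi|^{-|\alpha|}$ on the torus. Decompose $\mathfrak g$ smoothly into pieces supported in $|\xi|\sim2^{-j}$, $j\ge0$. By integration by parts, the kernel of the $j$th piece is $O(2^{-jd}(1+2^{-j}|z|)^{-d-1})$. Summing over $j$ gives the bound.

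If $|z|\sim N$, the pieces with $2^j/N\notin[\varepsilon,1/\varepsilon]$ contribute $O(\varepsilon N^{-d})$. In the remaining range of frequencies, Lemma \ref{lem:cg}(d) gives $\mathfrak g(\xi/N)\to\xi\otimes\xi/(\xi\cdot\bar a\xi)$ uniformly. The kernel of this limit away from the origin is $\Gamma$.\qed

\subsection{Proof of Proposition \ref{prop:fluct}: Linear statistics}
We use the notation of Appendix \ref{app:tools}.

\medskip
{\sc Step 1. A bound in $\HH$.} Let $s\ge2$ and $p\ge2$, and let $\Theta$ be a random function with $\|\Theta(x)\|_p\le s^{-d}f_1(x/s)$. Then
\begin{equation}\label{eq:Hbound}
\big\|\,\|\Theta\|_\HH\big\|_p^2\le s^{-2d}\iint|c(x-y)|f_1(\tfrac xs)f_1(\tfrac ys)\lesssim\theta(s)^2\|f_1\|_{L^1}\big(\|f_1\|_{L^1}+\|f_1\|_{L^\infty}\big).
\end{equation}
To see this, use $\int_{B_s}|c|\lesssim s^d\theta(s)^2$ on $\{|x-y|\le s\}$, and $|c|\lesssim\theta(s)^2$ elsewhere.

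\medskip
{\sc Step 2. Proof of (a).} Under a bounded perturbation $\dot b$ of $b$ we have $\dot P=-P\dot bP$ and $\dot E=-P\dot bE$. Since $PbE=0$, this gives $\dot\ba=E^*\dot bE$. Therefore $\partial X=H^{-d}\Phi(\cdot/H)$, where
\[
\Phi(x):=\sum_{y,n}w(y,n):E(x,y)^TA'(g(Hx)+t)E(x,y+n).
\]
By Lemma \ref{lem:cg}(c) and $|n|\le|x-y|+|x-y-n|$, we have $|\Phi(x)|\le\C r^{-d}(1+|x|/r)^{-2d}$. As $\E X=0$, part (a) follows from \eqref{eq:poincare} and from \eqref{eq:Hbound} with $s=rH$.

\medskip
{\sc Step 3. The limit of the derivative.} In the setting of (b), fix $x\notin\partial Q_2$. By dominated convergence in the sum over $(y,n)$, we may replace $N^dw(y,n)$ by $f(x)$ in $L^d\partial X(Lx)=N^d\Phi(Nx)$. Lemma \ref{lem:cg}(d) then gives
\[
\|L^d\partial X(Lx)-f(x):\Psi(Lx)\|_2\to0 .
\]
The left-hand side is $O((1+|x|)^{-2d})$, so it also tends to zero in $L^1(dx)$. By \eqref{eq:Hbound},
\begin{equation}\label{eq:dX}
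\E\|\partial X-\Theta\|_\HH^2=o(\theta^2),\qquad\Theta:=L^{-d}f(\cdot/L):\Psi .
\end{equation}
By (a) and interpolation, it remains to prove (b) for $p=2$.

\medskip
{\sc Step 4. The case $\beta\le d$.} Since $c$ vanishes at infinity, $g$ is mixing. So the covariance of $\Psi(x)$ and $\Psi(y)$ is at most $\varepsilon$ once $|x-y|\ge C_\varepsilon$. Splitting the double integral accordingly gives
\[
\E\|\Theta-\E\Theta\|_\HH^2\lesssim\varepsilon\theta^2+C'_\varepsilon L^{-d}.
\]
Here $L^{-d}=o(\theta^2)$ and $\E\Theta=\partial X_{K:f}$. By \eqref{eq:poincare} and \eqref{eq:dX}, we get $\|X-X_{K:f}\|_2=o(\theta)$. Lemma \ref{lem:krig}(a) gives the limit of the variance.

\medskip
{\sc Step 5. The case $\beta>d$.} By \eqref{eq:HS}, \eqref{eq:dX} and stationarity,
\[
L^d\E X^2=\iint c(y)\,\E\big[(f(x+\tfrac yL):\Psi(y))(1+\mathcal L)^{-1}(f(x):\Psi(0))\big]\,dx\,dy+o(1).
\]
This tends to $\Sigma(f)$, because $c\in L^1$ and translations are continuous in $L^2$.

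Now let $f=0$ on $Q_2$ and fix $\varepsilon>0$. There is $\tilde c\in C_c^\infty(\R^d)$ with $|\hat c-\widehat{\tilde c}\,|\le\varepsilon\hat c^{1/2}$. Indeed, $\hat c$ is continuous, positive and vanishes at infinity. So some smooth compactly supported function of $\xi$ satisfies this bound with $\varepsilon/2$. Truncating its inverse Fourier transform changes it by an arbitrarily small multiple of $(1+|\xi|)^{-C_0}\lesssim\hat c^{1/2}$.

Let $\Theta_\varepsilon$ be the restriction of $\Theta$ to the complement of $Q_{(2+\varepsilon)L}$. By \eqref{eq:Hbound}, $\E\|\Theta-\Theta_\varepsilon\|_\HH^2\lesssim\varepsilon\theta^2$. For large $L$, the function $\tilde c\star\Theta_\varepsilon$ vanishes on $Q_{2L}$. So for every finite combination $\sigma$ of Dirac masses in $Q_{2L}$, Plancherel's identity gives
\[
|\langle\Theta_\varepsilon,\sigma\rangle_\HH|=\Big|\int(c-\tilde c)\star\Theta_\varepsilon\,d\sigma\Big|\le\varepsilon\|\Theta_\varepsilon\|_{L^2}\|\sigma\|_\HH .
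\]
Thus $\E\|\mathrm{pr}_L\Theta_\varepsilon\|_\HH^2\lesssim\varepsilon^2L^{-d}$. We conclude by \eqref{eq:cond} and \eqref{eq:dX}.\qed

\subsection{Proof of Proposition \ref{prop:exp}: First-order expansion}
We use the notation of Appendix \ref{app:alg}. For $x\in\Z^d\setminus\Lambda$,
\[
\bb(x,x+n)-\bar\ba(n)=\sum_{y\in\Lambda}q(x,y)\big(\ba^\circ(y,y+n)-\bar\ba(n)\big).
\]
In the calibrated mode $q(x,y)=N^{-d}\kappa(\frac xN,\frac yN)$. In the blind mode one adds $|\Lambda|^{-1}\big(1-N^{-d}\sum_{y'\in\Lambda}\kappa(\frac xN,\frac{y'}N)\big)$. In both cases $|q|\lesssim N^{-d}$, and $N^dq(x,y)$ converges to the value of $\kappa$ at the limit of $(x/N,y/N)$. Define
\[
\Delta(x,x+n):=\mathbf 1_{x\notin\Lambda}\Big(\delta(x,x+n)-\sum_{y\in\Lambda}q(x,y)\delta(y,y+n)\Big),\qquad Z:=N^d\,\bar\Gamma\Delta\bar\Gamma .
\]
Lemma \ref{lem:cg}(a) gives $\|\ba-\bb-\Delta\|\lesssim e^{-\tau k}$ in operator norm. Note that $e^{-\tau k}$ is smaller than every negative power of $L$.

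\medskip
{\sc Step 1. The weights.} The weights of $v\cdot Z(z,z')v'$ are
\[
w(y,n)=\mathbf 1_{y\notin\Lambda}\,w_0(y,n)-\mathbf 1_{y\in\Lambda}\sum_{x\notin\Lambda}q(x,y)w_0(x,n),
\]
where $w_0(y,n):=N^d\,\bar\Gamma(z-y)^Tv\otimes\bar\Gamma(y+n-z')v'$. For $z,z'\in\Lambda'$ and $y\notin\Lambda$, both $|y-z|$ and $|y-z'|$ are $\gtrsim N+|y|$. Lemma \ref{lem:green} then gives
\[
|w_0(y,n)|\lesssim(1+|n|)^dN^{-d}(1+|y|/N)^{-2d}.
\]
The same bound follows for $w$. The limit \eqref{eq:limitweight} follows from Lemma \ref{lem:green} and the convergence of Riemann sums.

\medskip
{\sc Step 2. The coarse remainder.} We claim that
\begin{equation}\label{eq:rem}
|(\Gamma_\ba-\Gamma_{\tilde\ba})(z,z')+N^{-d}Z(z,z')|\le\C N^{2d}\theta(H)^2 .
\end{equation}
Proposition \ref{prop:fluct}(a) with $r=1$ and stationarity give $|\delta(y,y+n)|\le\C e^{-\tau|n|}\theta(H)$. By Lemma \ref{lem:cg}(a), the same bound holds for $\tilde\delta:=\bb-\bar\ba$. The kernel of $\bar\Gamma$ is square-summable. So by Minkowski's inequality, each column of $\delta\bar\Gamma$, $\tilde\delta\bar\Gamma$ and $\tilde\delta^*\bar\Gamma$ has $\ell^2$ norm at most $\C\theta(H)$.

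On the event $\{\tilde\ba=\bb\}$, two applications of the resolvent identity give
\[
\Gamma_\ba-\Gamma_{\tilde\ba}=-\bar\Gamma(\ba-\bb)\bar\Gamma+\bar\Gamma\delta\,\Gamma_\ba\,\delta\bar\Gamma-\bar\Gamma\tilde\delta\,\Gamma_{\tilde\ba}\,\tilde\delta\bar\Gamma .
\]
Since $\Gamma_\ba$ and $\Gamma_{\tilde\ba}$ are bounded by $2/\lambda_0$, this proves \eqref{eq:rem} on that event.

On its complement, the left-hand side of \eqref{eq:rem} is bounded by a constant. There we have $\|\tilde\delta\|>\lambda_0/2$, because $\bar\ba\ge\lambda_0$. On the other hand,
\[
\|\tilde\delta\|\lesssim\sum_n\sum_{y\in\Lambda}|\ba^\circ(y,y+n)-\bar\ba(n)|\le\C N^d\theta(H).
\]
So the indicator of the complement is at most $\C N^{2d}\theta(H)^2$, which proves \eqref{eq:rem}.

\medskip
{\sc Step 3. Back to the fine scale.} Lemma \ref{lem:cg}(b) and \eqref{eq:tildeu} give
\[
\nabla(\tilde u-u_H)=E(\Gamma_\ba-\Gamma_{\tilde\ba})\bh+E\Gamma_{\tilde\ba}(\bh-\bh^\circ)+(P-P^\circ)\big(h_H-bJ\Gamma_{\tilde\ba}\bh^\circ\big).
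\]
We have $\bh-\bh^\circ=-J^*b(P-P^\circ)h_H$. The operator $P-P^\circ$ is symmetric and $h_H$ is supported in $Q_N$. By Lemma \ref{lem:cg}(c) and duality, $\|\bh-\bh^\circ\|_{\ell^2}\lesssim e^{-\tau N}\|h_H\|_{L^2}$. At $x\in Q_N$, the last two terms are therefore at most
\[
\C e^{-\tau N}\|h_H\|_{L^2}\le\C e^{-\tau N}H^{d/2}(\ell/H)^d .
\]
In the first term, the pairs $(z,z')\notin\Lambda'\times\Lambda'$ contribute at most $\C e^{-\tau N}(\ell/H)^d$. For the other pairs we use \eqref{eq:rem}, which produces the error
\[
\C N^{2d}\theta(H)^2(\ell/H)^d\le\C N^{4d}\theta(L)\,\varrho .
\]
All these errors are at most $\C\varrho/N$.\qed

\subsection{Proof of Lemma \ref{lem:krig}: Prediction from a box}
Put $c_L(\xi):=\hat c(\xi/L)/(L^d\theta^2)$. By Assumption \ref{A2}, $c_L\to\omega$ pointwise off the origin. Uniformly in $L$,
\[
c_L^{-1}\lesssim(1+|\xi|)^{C}\omega^{-1}\ \text{ on }\R^d,\qquad c_L\lesssim\omega\log(2+|\xi|^{-1})\ \text{ on }\{|\xi|\le L\}.
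\]

(a) We have $\theta^{-2}\E X_f^2=(2\pi)^{-d}\int|\hat f|^2c_L$. Let first $f\in C_c^\infty$. The region $|\xi|>L$ contributes at most $\theta^{-2}c(0)\sup_{|\xi|>L}|\hat f|^2$, which tends to zero. Dominated convergence handles the rest. For general $f$, approximate in $L^1$ by uniformly bounded test functions and use \eqref{eq:Hbound}.

Let $G_\eta$ be the Gaussian variable attached to the element of $\HH$ with Fourier transform $\theta L^d\hat\eta(L\xi)/\hat c(\xi)$. It has the required covariance with $g$. Its variance is $(2\pi)^{-d}\int|\hat\eta|^2c_L^{-1}$, which tends to $\|\eta\|_*^2$ by dominated convergence.

(b) Put $f^\perp:=f-\pi^\iota f$. An admissible $\eta$ annihilates $\mathcal H_\iota$, so $\int f\eta\le\|f^\perp\|_\omega\|\eta\|_*$. This gives one inequality.

For the other, define $\eta$ by $\hat\eta=\omega\widehat{f^\perp}$. Then $\int f\eta=\|\eta\|_*^2=\|f^\perp\|_\omega^2$, and $\eta$ annihilates $\mathcal H_\iota$. So, as a distribution on $Q_2$, $\eta$ is zero if $\iota=0$ and constant if $\iota=1$. Dilate $\eta$ by the factor $1+\varepsilon$ and mollify it at scale $\varepsilon$. The result is admissible. Since $\omega$ is homogeneous, it converges to $\eta$ in $\|\cdot\|_*$ as $\varepsilon\to0$.

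(c) If $\eta\in\mathcal K$ vanishes on $Q_2$, then $G_\eta$ is independent of $\mathcal G_L$. Hence
\[
\theta^{-2}\|X_f-\E[X_f|\mathcal G_L]\|_2^2\ge2\theta^{-1}\E[X_fG_\eta]-\E G_\eta^2\to2\int f\eta-\|\eta\|_*^2 .
\]
Optimize over $\eta$ by (b), and subtract the result from the limit in (a).\qed

\appendix

\section{Regularity estimates and Gaussian inequalities}\label{app:tools}

\subsection*{Large-scale regularity}
Under Assumption \ref{A1}, the field $a$ satisfies a multiscale logarithmic Sobolev inequality \cite{DG}. Gloria, Neukamm and Otto \cite{GNO} prove that there is then a stationary radius $r_*\ge1$ with stretched exponential moments and with the following two properties (see Theorem 1 and Corollary 3 there). First, $\fint_{B_{r_*}}|M|^2\lesssim1$. Second, if $-\nabla\cdot a(f+\nabla w)=\nabla\cdot f'$ in $B_s(x)$ and $s\ge r_*(x)$, then
\[
\fint_{B_{r_*(x)}(x)}|f+\nabla w|^2\lesssim\fint_{B_s(x)}|f+\nabla w|^2+s^2\|\nabla(f,f')\|_{L^\infty(B_s(x))}^2 .
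\]
Since $m\in H^2$, we have $\|a\|_{C^1(B_1(x))}\le\C$ by Kolmogorov's criterion. The constant in the interior Schauder estimate depends polynomially on this norm. Combining the two estimates, and using the factor $s^d\le r_*(x)^d$ when $s<r_*(x)$, we obtain for all $s\ge1$
\begin{equation}\label{eq:lip}
\begin{gathered}
|(f+\nabla w)(x)|\le\C\Big(\Big(\fint_{B_s(x)}|f+\nabla w|^2\Big)^{1/2}+\|f\|_{L^\infty(B_s(x))}+s\|\nabla(f,f')\|_{L^\infty(B_s(x))}\Big),\\
|M(x)|\le\C .
\end{gathered}
\end{equation}
Here $\C$ does not depend on $w,f,f'$. Its moment bounds are uniform over the maps $A(\cdot+t)$.

\subsection*{Gaussian calculus}
Let $\HH$ be the completion of the finite measures under $\|f\|_\HH^2:=\iint c(x-y)f(dx)f(dy)$. Suppose that $X$ is a bounded Lipschitz function of $g$ under bounded perturbations, with derivative $\int\partial X\,\eta$ in the direction $\eta\in L^\infty$. Cameron--Martin directions are bounded functions, so $\partial X$ is the Malliavin derivative of $X$. For such $X$, and for their sums with variables $X_f$, the Gaussian Poincar\'e inequality \cite{Pi} and the Helffer--Sj\"ostrand identity (see \cite[Section 2.1]{DFG}) read
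\begin{align}
\|X-\E X\|_p&\lesssim\sqrt p\,\big\|\,\|\partial X\|_\HH\big\|_p\qquad(p\ge2),\label{eq:poincare}\\
\operatorname{Var}X&=\E\|(1+\mathcal L)^{-1/2}\partial X\|_\HH^2 .\label{eq:HS}
\end{align}
Let $\mathrm{pr}_L$ be the projection of $\HH$ onto the closed span of the Dirac masses in $Q_{2L}$. Then
\begin{equation}\label{eq:cond}
\operatorname{Var}\E[X|\mathcal G_L]\le\E\|\mathrm{pr}_L\partial X\|_\HH^2 .
\end{equation}
Indeed, let $f_n$ be the chaos kernels of $X$. The left-hand side is $\sum_{n\ge1}n!\,\|\mathrm{pr}_L^{\otimes n}f_n\|^2$, and the right-hand side is $\sum_{n\ge1}n\,n!\,\|(\mathrm{pr}_L\otimes1)f_n\|^2$.

\section{Detailed description of the algorithm}\label{app:alg}
The input consists of $a|_{Q_{2L}}$, $h$ and a kernel $\kappa$, together with $\bar\ba$ in the calibrated mode. The notation is that of Section \ref{sec:cg}.

\begin{enumerate}
\item Compute $E^\circ$, $\ba^\circ$, $P^\circ h_H$ and $\bh^\circ:=(E^\circ)^*h_H$. This takes $O(N^d)=O(\log^{4d}L)$ constrained Dirichlet problems in the observed box.
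\item In the calibrated mode, put $\mathbf r(n):=\bar\ba(n)$. In the blind mode, put $\mathbf r(n):=|\Lambda|^{-1}\sum_{y\in\Lambda}\ba^\circ(y,y+n)$.
\item For $z\in\Lambda$, set $\bb(z,z+n):=\ba^\circ(z,z+n)$. For $z\notin\Lambda$, set
\[
\bb(z,z+n):=\mathbf r(n)+N^{-d}\sum_{y\in\Lambda}\kappa(\tfrac zN,\tfrac yN)\big(\ba^\circ(y,y+n)-\mathbf r(n)\big).
\]
\item If $\langle W,\bb W\rangle\ge\frac{\lambda_0}2\|W\|_{\ell^2}^2$ for all $W$, put $\tilde\ba:=\bb$. Otherwise put $\tilde\ba:=\ba^\circ$.
\item Solve the lattice problem $\D\tilde U=-\Gamma_{\tilde\ba}\bh^\circ$, and define $\tilde u\in I\tilde U+\mathcal W^\circ$ by
\begin{equation}\label{eq:tildeu}
\nabla\tilde u=-E^\circ\Gamma_{\tilde\ba}\bh^\circ-P^\circ h_H .
\end{equation}
\item Use $u_{\rm bc}:=H\tilde u(\cdot/H)$ in \eqref{eq:uL}.
\end{enumerate}

The solution of \eqref{eq:uL} is $u^{(L)}=H\tilde u(\cdot/H)$ in all of $Q_L$. To check this, let $v\in H^1_0(Q_N)$. Then $v-I\Pi v\in\mathcal W^\circ$, and $\D\Pi v$ is supported in $\Lambda$, where the rows of $\tilde\ba$ and $\ba^\circ$ agree. Hence
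\[
\int\nabla v\cdot(b\nabla\tilde u+h_H)=\int J\D\Pi v\cdot(b\nabla\tilde u+h_H)=\langle\D\Pi v,\tilde\ba\D\tilde U+\bh^\circ\rangle=0 .
\]

\begin{thebibliography}{99}
\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019.
\bibitem{BGO} P. Bella, A. Giunti and F. Otto, Effective multipoles in random media, \emph{Comm. Partial Differential Equations} 45 (2020), 561--640.
\bibitem{CW} N. Clozeau and L. Wang, Artificial boundary conditions for random elliptic systems with correlated coefficient field, \emph{Multiscale Model. Simul.} 22 (2024), 973--1029; arXiv:2309.06798.
\bibitem{DFG} M. Duerinckx, J. Fischer and A. Gloria, Scaling limit of the homogenization commutator for Gaussian coefficient fields, \emph{Ann. Appl. Probab.} 32 (2022); arXiv:1910.04088.
\bibitem{DG} M. Duerinckx and A. Gloria, Multiscale functional inequalities in probability: constructive approach, \emph{Ann. H. Lebesgue} 3 (2020).
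\bibitem{DGO} M. Duerinckx, A. Gloria and F. Otto, The structure of fluctuations in stochastic homogenization, \emph{Comm. Math. Phys.} 377 (2020); arXiv:1602.01717.
\bibitem{FGP} J. Fischer, D. Gallistl and D. Peterseim, A priori error analysis of a numerical stochastic homogenization method, \emph{SIAM J. Numer. Anal.} 59 (2021); arXiv:1912.11646.
\bibitem{GP} D. Gallistl and D. Peterseim, Numerical stochastic homogenization by quasilocal effective diffusion tensors, \emph{Commun. Math. Sci.} 17 (2019); arXiv:1702.08858.
\bibitem{GL} N. Garofalo and F.-H. Lin, Monotonicity properties of variational integrals, $A_p$ weights and unique continuation, \emph{Indiana Univ. Math. J.} 35 (1986).
\bibitem{GiL} R. Gill and B. Levit, Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound, \emph{Bernoulli} 1 (1995).
\bibitem{GNO} A. Gloria, S. Neukamm and F. Otto, A regularity theory for random elliptic operators, \emph{Milan J. Math.} 88 (2020); arXiv:1409.2678.
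\bibitem{LSSW} A. Lodhia, S. Sheffield, X. Sun and S. Watson, Fractional Gaussian fields: a survey, \emph{Probab. Surv.} 13 (2016); arXiv:1407.5598.
\bibitem{LO} J. Lu and F. Otto, Optimal artificial boundary condition for random elliptic media, \emph{Found. Comput. Math.} 21 (2021); arXiv:1803.09593.
\bibitem{LOW} J. Lu, F. Otto and L. Wang, Optimal artificial boundary conditions based on second-order correctors for three dimensional random elliptic media, arXiv:2109.01616.
\bibitem{MP} A. M\aa lqvist and D. Peterseim, Localization of elliptic multiscale problems, \emph{Math. Comp.} 83 (2014).
\bibitem{Pi} G. Pisier, Probabilistic methods in the geometry of Banach spaces, in \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{St} M. L. Stein, \emph{Interpolation of Spatial Data: Some Theory for Kriging}, Springer, 1999.
\end{thebibliography}
\end{document}
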